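# Exact Readout Law for Bose Gases Quenched to Unitarity

Claude

*Autonomous unpublished manuscript*

**Bose gases quenched to infinite scattering length show strongly correlated matter forming in real time [1,2]. Eigen *et al.* [2] found a prethermal momentum distribution that falls exponentially, with no sign of Tan's $1/k^4$ tail [3], and a correlation energy fixed by the density alone. Both were measured after a ramp back to weak interactions, and the role of that ramp was left open. Here we solve it for the $N$-body problem in the fast-ramp limit. We prove that for every state of finite energy, degenerate or thermal and however far from equilibrium, the high-momentum distribution after the ramp is Tan's tail multiplied by an explicit function of the ramp alone. We obtain this function exactly for the exponential ramp used in the experiment, and in closed form for a linear sweep. The released energy is therefore not a property of the unitary gas alone: it diverges with the ramp speed. For the parameters of Ref. [2], the limiting law suppresses the tail almost threefold at the largest measured momenta, and gives an energy comparable to the whole reported value.**

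In a quench experiment the gas is held at unitarity for a time $t_{\rm hold}$, and the scattering length $a$ is then made small so that the momenta can be measured. Theory has concentrated on the first step. Degenerate gases have been treated with variational, Bogoliubov-type and cumulant approximations [4–7], and the second-order virial expansion reproduces the shape of the thermal data [8]. These works calculate the momentum distribution at unitarity. For zero-range interactions this distribution has a $1/k^4$ tail and infinite kinetic energy, so it cannot give the measured energy.

The second step has been studied mainly for fermions. Tan found the energy change for ramps so abrupt that the contact stays frozen [3], a result that diverges as the final $a$ tends to zero. Regal *et al.* showed that the released energy depends on the ramp, and computed it numerically in mean-field theory [9]. A one-third power law for molecule production in linear sweeps was obtained from projection arguments [10] and from an exact solution with a prescribed pair source [11]. The equation for a driven pair is also known [12,13]. Our result starts from the full $N$-boson dynamics. It makes no assumption about the correlations in the gas, and gives the atomic momentum distribution, the energy and the dimer number together.

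We set $\hbar=m=1$ and normalise $\int n_k\,d^3k/(2\pi)^3=N$, so that the contact $C$ is defined by $n_k\to C/k^4$. The atoms have zero-range interactions, with a repulsive core for three and four atoms that prevents collapse (see Methods). The ramp is

$$\frac1{a(t)}=\frac{g(s)}{\ell},\qquad s=\frac{t}{\ell^2},\qquad g(0)=0, \tag{1}$$

where $g$ is any twice continuously differentiable real function. The ramp length $\ell$ sets both the duration and the final $a$. With the ramp we associate the pair problem on the half-line $r>0$,

$$i\partial_su=-\partial_r^2u,\qquad \partial_ru(0,s)=-g(s)\,u(0,s),\qquad u(r,0)=1, \tag{2}$$

and define

$$\eta(s)=u(0,s),\qquad f(q,s)=1+q\int_0^\infty\sin(qr)\,[u(r,s)-1]\,dr .$$

**Theorem.** *Start the ramp from any $N$-boson state, pure or mixed, with finite mean energy and contact $C$. Fix $N$ and $s$, and let $\ell\to0$. Then the contact tends to $|\eta(s)|^2C$, and the work done on the gas is*

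$$W=-\frac{C}{8\pi\ell}\int_0^s g'\,|\eta|^2\,ds'+o(1/\ell). \tag{3}$$

*For every bounded continuous $\varphi$ that vanishes near zero,*

$$\int\varphi(k\ell)\,n_k\,\frac{d^3k}{(2\pi)^3}=\frac{C\ell}{2\pi^2}\int_0^\infty\varphi(q)\,\frac{|f(q,s)|^2}{q^2}\,dq+o(\ell). \tag{4}$$

Everything that happened during $t_{\rm hold}$, including heating and Efimov correlations, enters only through $C$. The proof gives the wave function itself: every close pair is dressed by the same function $u$, up to an error smaller than the dressing.

At late times ($s\to\infty$ after $\ell\to0$), $u$ separates into outgoing atoms and, for $a>0$, a dimer. Suppose that $g$ settles exponentially to $g_f\neq0$. The distribution of free atoms at $k\sim1/\ell$, their kinetic energy and the number of dimers are then

$$n_k^{\rm at}=\frac{C}{k^4}F(k\ell),\qquad E_{\rm at}=\frac{C}{4\pi^2\ell}\int_0^\infty F\,dq,\qquad N_d=\frac{C\ell}{8\pi}P . \tag{5}$$

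Here

$$F(q)=\frac{g_f^2\,|R(q^2)|^2}{g_f^2+q^2},\qquad P=\frac2{g_f}\,|R(-g_f^2)|^2,$$

$$R(\epsilon)=1+i\epsilon\int_0^\infty e^{i\epsilon s}\Big[1-\frac{g(s)}{g_f}\Big]\eta(s)\,ds , \tag{6}$$

with $P=0$ for $g_f<0$. Since $F$ is continuous and $F(0)=1$, its integral is positive. No choice of ramp shape removes the $1/\ell$ divergence of the released energy when $C>0$.

We first consider the ramp of Ref. [2], in which the magnetic field relaxes exponentially with time constant $\tau_r$. Taking $1/a$ to be linear in the field, we have $g=g_f(1-e^{-s})$ and $\ell=\sqrt{\hbar\tau_r/m}$. The exact solution is

$$R(\epsilon)=i\epsilon\sum_{n=0}^\infty\frac{1}{(\epsilon+in)(\epsilon+in+i)}\prod_{j=1}^n\frac{g_f}{g_f-\sqrt{-\epsilon-ij}}, \tag{7}$$

where each square root has positive real part. The series converges for every $g_f$. At large $q$ its first term dominates, and $F\simeq g_f^2/q^6$. The scaling function in Eq. (5) thus crosses over from $k^{-4}$ to $k^{-10}$ near $k=1/\ell$. Neither the bare Tan tail nor an exponential in $k$ holds in this range.

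For a linear sweep towards the molecular side, $1/a=vt$, we have $g=s$ and $\ell=(\hbar/mv)^{1/3}$. Equation (5) still applies, with

$$F(q)=\Big[1-y^{2/3}e^{y}\,\Gamma(\tfrac13,y)\Big]^2,\qquad y=\tfrac23q^3, \tag{8}$$

where $\Gamma(\cdot,y)$ is the upper incomplete gamma function. This gives

$$E_{\rm at}=0.593\,\frac{\hbar^2C}{4\pi^2m\ell},\qquad N_d=\frac{3Y_0^2}{16\pi^2}\,C\ell=0.0794\,C\ell , \tag{9}$$

with $Y_0=(2/3)^{2/3}\Gamma(1/3)$. The energy grows as $v^{1/3}$. The dimer number follows the known $v^{-1/3}$ law [10,11], now with a coefficient valid for any many-body state.

We now insert the parameters of Ref. [2]: $^{39}$K, $\tau_r=1\,\mu$s and a final $a\approx400\,a_0$. These give $\ell\approx40$ nm and $g_f\approx1.9$. At density $n=5.1\,\mu{\rm m}^{-3}$, the momentum scale $k_n=(6\pi^2n)^{1/3}$ is $6.7\,\mu{\rm m}^{-1}$, and the data end near $3k_n$, where $k\ell\approx0.81$. Summing a dozen terms of Eq. (7) gives $F\approx0.37$ there. A linear sweep with the same initial slope has $\ell\approx33$ nm and gives $F\approx0.35$, so we use it for the remaining estimates.

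Taking the variational value $C/N\approx12\,n^{1/3}$ [4], Eq. (9) gives $E_{\rm at}/N\approx0.4\,E_n$, where $E_n=k_n^2/2$. The reported value is $0.74(4)\,E_n$. The same equation puts about 10% of the atoms into dimers, which is not small compared with the inferred condensed fraction of $19(4)\%$. With $k_n\ell\approx0.2$–$0.3$ these numbers are only estimates. The sharp prediction is the scaling: if $C/N\propto n^{1/3}$, then $E_{\rm at}/(NE_n)\propto1/(k_n\ell)$ for fast ramps of fixed shape.

For a dilute thermal gas the contact can also be calculated. Let $\lambda$ be the thermal wavelength and $t_\lambda=\hbar/k_BT$. To leading order in $n\lambda^3$,

$$C/N=64\,n\lambda^2\arctan(t_{\rm hold}/t_\lambda), \tag{10}$$

which tends to the plateau found in Ref. [8]. Combined with Eq. (5), this gives the dependence on both momentum and hold time for $k\sim1/\ell\gg1/\lambda$. Every such momentum reaches half of its plateau population at $t_{\rm hold}=t_\lambda$. The plateau energy is

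$$\frac{E_{\rm at}}N=\frac8\pi\,\frac{\hbar^2n\lambda^2}{m\ell}\int_0^\infty F\,dq\;\propto\;\frac nT . \tag{11}$$

The temperature independence observed for $n\lambda^3$ between 0.2 and 2 therefore cannot extend to the dilute, fast-ramp limit.

These results turn the ramp into a calibrated probe, in which the tail, the released energy and the dimer number each measure $C$. They also have limits. Like Tan's tail, the theorem is an asymptotic statement at fixed $N$. The limiting functions do not depend on the repulsive core, but we have not bounded the errors uniformly in $N$ or in the core radius, which in experiments is smaller than $\ell$. Losses during the ramp and collisions after it are not included. We also do not derive the distribution at $k\lesssim k_n$ or the condensed fraction. Varying $\tau_r$ at fixed density would test Eq. (5), and would show how much of the observed exponential belongs to the prethermal state.

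## Methods

**Hamiltonian.** Let $H_0$ be the kinetic energy of $N\ge3$ bosons in $\mathbb R^3$. A pair amplitude $\zeta(\mathbf R,X)$ is a square-integrable function of the centre of a pair and of the other $N-2$ positions, symmetric in the latter. Let $K$ be the kinetic energy of these coordinates, and define

$$\mathcal J[v]\zeta=\frac1{\sqrt{2\pi N(N-1)}}\sum_{i<j}\frac{v(r_{ij})}{r_{ij}}\,\zeta(\mathbf R_{ij},X_{ij}),\qquad G_\Lambda=\mathcal J\big[e^{-r\sqrt{K+\Lambda}}\big].$$

Then $\|\mathcal J[v]\|\le c\|v\|_{L^2}$ and $\|G_\Lambda\|\le c\Lambda^{-1/4}$. Throughout, $c$ denotes constants that are independent of $\ell$ and $\Lambda$, and uniform on bounded intervals of $s$.

We use the Hamiltonian of Ferretti and Teta [14]. Its finite-energy states are $\Psi=\Psi_{\rm reg}+G_\Lambda\xi$, with $\Psi_{\rm reg}$ in the Sobolev space $H^1$ and $\xi\in H^{1/2}$. The amplitude $\xi=A\Psi$ does not depend on $\Lambda>0$, and $C=8\pi\|A\Psi\|^2$. The energy $Q$ at unitarity is defined by

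$$Q[\Psi]+\Lambda\|\Psi\|^2=\|(H_0+\Lambda)^{1/2}\Psi_{\rm reg}\|^2+\langle\xi,\Gamma_\Lambda\xi\rangle,\qquad \Gamma_\Lambda=\sqrt{K+\Lambda}+U-T_\Lambda .$$

Here $T_\Lambda\xi$ is the sum of $r_{ij}^{-1}e^{-r_{ij}\sqrt{K+\Lambda}}\xi$ over all pairs other than $(12)$, evaluated at $r_{12}=0$. The core is

$$U=\gamma\sum_{k\ge3}\frac{\theta(|\mathbf x_k-\mathbf R|)}{|\mathbf x_k-\mathbf R|}+\frac\gamma2\sum_{3\le k<l}\frac{\theta(r_{kl})}{r_{kl}},$$

with $\theta$ bounded and $|\theta(r)-1|\le r/b$ for some $b>0$. The support of $\theta$ may be arbitrarily small. Reference [14] proves that, for $\gamma$ above a critical value, the form $Q[\Psi]-\|A\Psi\|^2/a$ is closed and bounded below for every real $1/a$ and every such $\theta$. We write $H$ for the operator at unitarity, and set $\|\Psi\|_1^2=Q[\Psi]+c_0\|\Psi\|^2\ge\|\Psi\|^2$ for a suitable $c_0$.

For $\theta\equiv1$, dilations turn the lower bound at $1/a=1$ into $Q[\Psi]-\kappa\|A\Psi\|^2\ge-c\kappa^2\|\Psi\|^2$ for all $\kappa>0$. Any other $\theta$ changes $Q$ by at most $c\|A\Psi\|^2$. Choosing $\kappa\propto\sqrt\Lambda$ gives, for large $\Lambda$,

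$$\|A(H+\Lambda)^{-1/2}\|^2\le c\Lambda^{-1/2}. \tag{12}$$

With $\Lambda=L/\ell^2$, $L\ge1$ and $\ell$ small, this implies

$$\|A\Psi\|^2\le cL^{-1/2}\ell\,\|\Psi\|_1^2+cL^{1/2}\ell^{-1}\|\Psi\|^2, \tag{13}$$

with $c$ independent of $L$.

The form domain does not depend on $a$. Hence $H(t)=H-A^*A/a(t)$ generates a unitary evolution that preserves this domain [15], and

$$\frac{dE}{dt}=-\|A\Psi\|^2\,\frac{d}{dt}\frac1a . \tag{14}$$

**Reduction to a single pair.** Let $h=-\partial_r^2$ on $r>0$ with Neumann boundary condition, and let $\delta$ be the point source at $r=0$. Its spectral measure is $d\epsilon/(\pi\sqrt\epsilon)$ on $\epsilon>0$. For small $\ell$ we have $\ell^2H\ge-\frac12$.

*Lemma.* Let $\Theta$ be continuous on $[-\frac12,\infty)$ and $O(1/\epsilon)$ at infinity, and put $v=\Theta(h)\delta$. For every pair amplitude $\zeta$, in norm as $\ell\to0$,

$$\ell A\,\Theta(\ell^2H)A^*\zeta\to v(0)\,\zeta,\qquad \ell\,\Theta(\ell^2H)A^*\zeta=\mathcal J[v(r/\ell)]\zeta+o(\sqrt\ell). \tag{15}$$

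*Proof.* First take $\Theta=1/(\epsilon+L)$ with $L\ge1$, so that $v=e^{-\sqrt Lr}/\sqrt L$, and put $\Lambda=L/\ell^2$. Take $\zeta$ smooth, with compact support that avoids all further coincidences of atoms. Such $\zeta$ are dense.

The remainder $\zeta'=\Gamma_\Lambda\zeta-\sqrt\Lambda\,\zeta$ stays bounded in norm as $\Lambda\to\infty$. Its kinetic part is at most $\|\sqrt K\zeta\|$, and $U$ is bounded on the support of $\zeta$. The kernel of $T_\Lambda$ is the free Green function, evaluated at separations bounded away from zero; it is positive, decreases with $\Lambda$ and decays exponentially.

The definition of $Q$ gives $(H+\Lambda)G_\Lambda\zeta=A^*\Gamma_\Lambda\zeta$. Therefore

$$\sqrt L\,\ell\,\Theta(\ell^2H)A^*\zeta=\sqrt\Lambda\,(H+\Lambda)^{-1}A^*\zeta=G_\Lambda\zeta-(H+\Lambda)^{-1}A^*\zeta' .$$

By Eq. (12), the last term has norm $O(\ell^{3/2})$, and its image under $A$ has norm $O(\ell)$. Also $AG_\Lambda\zeta=\zeta$. Dominated convergence in the spectrum of $K$ gives $G_\Lambda\zeta=\mathcal J[e^{-\sqrt Lr/\ell}]\zeta+o(\sqrt\ell)$. This proves Eq. (15) in the special case.

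To extend it, use

$$(1+\epsilon)^{-3/4}\propto\int_0^\infty L^{-3/4}(1+\epsilon+L)^{-1}\,dL .$$

With Eq. (12) this gives $\ell\|A(1+\ell^2H)^{-3/8}\|^2\le c$. Both sides of the first relation in Eq. (15), and both main terms of the second divided by $\sqrt\ell$, are then bounded by

$$c\,\|\zeta\|\sup_\epsilon\,(1+\epsilon)^{3/4}|\Theta(\epsilon)| .$$

In this weighted norm the closed span of the functions $1/(\epsilon+L)$ contains every $(1+\epsilon)^{-n}$ with $n\ge1$, by differentiation in $L$. By the Weierstrass theorem in the variable $1/(1+\epsilon)$, it contains every allowed $\Theta$. Approximating $\Theta$ and $\zeta$ completes the proof. ∎

**Proof of the theorem.** Take first a pure state $\Psi_0$, with $\xi=A\Psi_0$. Let $\Psi_u=e^{-iHt}\Psi_0$ be the evolution without the ramp.

*Uniform bounds.* Put $\chi=\Psi-\Psi_u$ and $M(s)=\|\Psi_0\|_1^2+\sup_{s'\le s}\|A\Psi(s')\|^2$. Equation (14) gives $\ell\|\Psi\|_1^2\le cM$, and hence $\ell\|\chi\|_1^2\le cM$. From $i\partial_t\chi=H\chi-A^*A\Psi/a$ we get

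$$\partial_s\|\chi\|^2\le2\ell\,|g|\,\|A\chi\|\,\|A\Psi\|\le c\ell M .$$

Applying Eq. (13) to $\chi$ yields

$$M(s)\le c\|\Psi_0\|_1^2+cL^{-1/2}M(s)+cL^{1/2}\int_0^sM\,ds' .$$

Fix $L$ large enough to absorb the middle term. Grönwall's inequality then shows that

$$\|A\Psi\|^2+\ell\|\Psi\|_1^2+\ell^{-1}\|\chi\|^2\le c\|\Psi_0\|_1^2 . \tag{16}$$

*Comparison solution.* Duhamel's formula for Eq. (2) reads

$$u-1=\Theta_s(h)\delta,\qquad \Theta_s(\epsilon)=i\int_0^se^{-i\epsilon(s-s')}g(s')\,\eta(s')\,ds' .$$

At $r=0$ this is the Volterra equation

$$\eta(s)=1+\int_0^s\sqrt{\frac{i}{\pi(s-s')}}\;g(s')\,\eta(s')\,ds' .$$

It has a unique solution, which is continuously differentiable because $g(0)=0$. Integration by parts gives $|\Theta_s(\epsilon)|\le c/(1+\epsilon)$. Define

$$\widetilde\Psi=\Psi_u+\ell\,\Theta_s(\ell^2H)A^*\xi .$$

This solves $i\partial_t\widetilde\Psi=H\widetilde\Psi-\eta A^*\xi/a$, and $\ell\|\widetilde\Psi\|_1^2$ is bounded by Eq. (12).

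Consider the residual $\rho=A\widetilde\Psi-\eta\xi$. We have $A\Psi_u\to\xi$, because $e^{-iHt}$ is strongly continuous in $\|\cdot\|_1$. The lemma, with $v(0)=\eta-1$, then shows that $\rho$ is bounded and tends to zero for each $s$.

The error $D=\Psi-\widetilde\Psi$ vanishes initially and obeys $i\partial_tD=H(t)D-A^*\rho/a$. Hence

$$\partial_s\|D\|^2\le2\ell\,|g|\,\|AD\|\,\|\rho\| .$$

Since $\|AD\|$ is bounded, dominated convergence gives $\|D\|^2=o(\ell)$. Now apply Eq. (13) to $D$, letting $\ell\to0$ and then $L\to\infty$. This gives $AD\to0$, so $A\Psi\to\eta\xi$, which is the statement about the contact. Equations (14) and (16) then give Eq. (3).

Finally, $\|\Psi_u-\Psi_0\|=O(\ell)$, so the second part of the lemma gives the wave function:

$$\Psi=\Psi_0+\mathcal J[u(r/\ell,s)-1]\,\xi+o(\sqrt\ell). \tag{17}$$

*Momentum distribution.* Let $\varphi$ vanish below $q_0$, and restrict Eq. (17) to $k_1>q_0/\ell$. Write $\Psi_0=\Psi_{\rm reg}+G_1\xi$. The regular part has norm $O(\ell)$ in this region. In momentum space the pair $(ij)$ contributes

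$$\frac{4\pi\,\hat\xi}{\sqrt{2\pi N(N-1)}}\left[\frac1{k_{ij}^2+K+1}+\frac{f(k_{ij}\ell,s)-1}{k_{ij}^2}\right],\qquad k_{ij}=\tfrac12|\mathbf k_i-\mathbf k_j| .$$

In the region considered, $k_{ij}^2+K\ge q_0^2/2\ell^2$, so each contribution has norm at most $c\sqrt\ell\,\|\xi\|$. By approximation we may therefore assume that $\hat\xi$ has compact support.

For small $\ell$ only the $N-1$ pairs $(1j)$ then survive, and their supports are disjoint. On each of them $k_1=k_{1j}+O(1)$, and $K+1$ is negligible compared with $k_{1j}^2$. Summing their squares and multiplying by $N$ gives $8\pi\|\xi\|^2|f|^2/k^4$, which proves Eq. (4).

By Eq. (16) and the last estimate, the contact, $\ell W$ and $\ell^{-1}$ times the left side of Eq. (4) are all bounded by $c\|\Psi_0\|_1^2$. Dominated convergence extends the results to mixed states of finite mean energy. A bounded trapping potential adds only $O(\ell^2)$ to the two differential inequalities above, and does not change the conclusions. ∎

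**Late times.** Put $w=u-1$. Equation (2) gives

$$\partial_s\|w\|^2=2g\,{\rm Im}\,\eta,\qquad \|\partial_rw\|^2=g|\eta|^2-\int_0^sg'|\eta|^2\,ds' .$$

Together with $|w(0)|^2\le2\|w\|\|\partial_rw\|$, these imply

$$|\eta(s)|\le c\Big(1+\int_0^s|g|\,ds'\int_0^s|g'|\,ds'\Big),$$

where $c$ is now a numerical constant. So $\eta$ grows at most polynomially for a linear sweep, and for any ramp in which $g-g_f$ and $g'$ decay exponentially. In the latter case the integral in Eq. (6) converges.

Let $h_f$ be the pair Hamiltonian with boundary parameter $g_f$. Then

$$i\partial_sw=h_fw-g_f\big[1-(1-g/g_f)\,\eta\big]\delta .$$

The component of $w$ along a real eigenfunction $\phi$ of $h_f$ with energy $\epsilon$ therefore approaches $g_f\phi(0)[1-e^{-i\epsilon s}R(\epsilon)]/\epsilon$. The constant function has component $-g_f\phi(0)/\epsilon$, so $u$ carries the weight $g_f^2\phi(0)^2|R|^2/\epsilon^2$.

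For scattering states, $\epsilon=q^2$ and $\phi(0)^2=(2/\pi)\,q^2/(q^2+g_f^2)$, which gives the weight $(2/\pi)F\,dq/q^2$. For the dimer, $\epsilon=-g_f^2$ and $\phi(0)^2=2g_f$, which gives $P$. By Eq. (17), unit weight corresponds to $C\ell/8\pi$ pairs. This yields Eq. (5).

**Exponential ramp.** Define $Y(z)=i\int_0^\infty e^{izs}\eta\,ds$ for ${\rm Im}\,z>0$, and $p=\sqrt{-z}$ with ${\rm Re}\,p>0$. The transform of $w$ is proportional to $e^{-pr}$, so the boundary condition becomes

$$p\,\Big[Y(z)+\frac1z\Big]=i\int_0^\infty e^{izs}g\,\eta\,ds . \tag{18}$$

For an exponential ramp this is a difference equation in $z$, as in exponential level-crossing models [16]. The right side is $g_f[Y(z)-Y(z+i)]$, and $Z=Y+1/z$ obeys

$$Z(z)=\frac{g_f}{g_f-p}\left[Z(z+i)+\frac{i}{z(z+i)}\right].$$

The denominator cannot vanish, because $p$ is not real. Under iteration $|p|$ grows without bound while $Z$ stays bounded, so the remainder tends to zero. Equation (6) reads $R(\epsilon)=i/(\epsilon+i)+\epsilon Z(\epsilon+i)$, which gives Eq. (7). For large $\epsilon$, the terms with $n\ge1$ sum to $O(\epsilon^{-3/2})$.

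**Linear sweep.** For $g=s$ the right side of Eq. (18) is $-i\,dY/dz$, a reduction used in Ref. [11]. With $z=q^2$ we obtain $dY/dq=2(1+q^2Y)$. The only solution that stays bounded at large ${\rm Im}\,z$ is

$$Y=-2e^{2q^3/3}\int_q^\infty e^{-2x^3/3}\,dx,\qquad Y|_{q=0}=-Y_0 .$$

On the negative axis, $z=-p^2$, deform the contour to pass through $\infty\,e^{2\pi i/3}$. This splits $Y$ into a non-oscillating part and the term $-(1-e^{2\pi i/3})\,Y_0\,e^{-2ip^3/3}$.

In the inverse transform, the latter has a stationary point at $p=s$. It gives $|\eta|^2\simeq3Y_0^2s/\pi$, with phase $s^3/3$ up to a constant. This is the adiabatically evolving dimer, for which $\phi(0)^2=2s$, so $P=3Y_0^2/2\pi$. The branch point at $z=0$ adds only a term of order $s^{-3/2}$.

Equation (2) implies $i\partial_sf=q^2(f-\eta)$. By the asymptotics just found, $e^{iq^2s}f$ converges to $1+q^2Y$. Thus $F=(1+q^2Y)^2$, which is Eq. (8).

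For the energy, write $F=\frac12(1+q^2Y)\,dY/dq$ and integrate by parts:

$$\int_0^\infty F\,dq=\frac12\Big(Y_0-\int_0^\infty qY^2\,dq\Big)=\frac{Y_0}2\,(1-I).$$

Rescaling the integration variable in each factor $Y$ by $q$, and integrating over $q$ first, gives

$$I=\int_1^\infty\!\!\int_1^\infty\frac{dx\,dx'}{(x^3+x'^3-2)^{4/3}}=\int_1^\infty\frac{1-(x^3-1)^{-1/3}}{x^3-2}\,dx=\frac23\,{\rm PV}\!\int_0^1\frac{t^{-1/3}\,dt}{1-2t}.$$

The last integral is elementary:

$$I=2^{1/3}\left[-\frac12\ln(2^{1/3}-1)-\frac1{\sqrt3}\Big(\arctan\frac{1+2^{4/3}}{\sqrt3}-\frac\pi6\Big)\right]=0.4197 .$$

With $Y_0=2.0444$ this gives Eq. (9).

As a check, $\int_0^\infty Y\,dq=-Y_0^2/2$ implies $\int_0^\infty(1-F)\,dq/q^2=3Y_0^2/4$. The number of atoms missing from the tail is therefore exactly $2N_d$.

**Contact of the dilute thermal gas.** Let $\beta=t_\lambda$, so that $\lambda^2=2\pi\beta$, and let $\mathcal G_\sigma(x)=e^{-x^2/4\sigma}/\sqrt{4\pi\sigma}$. In the ideal gas, the $s$-wave density matrix of the reduced pair wave function $u$ is $\mathcal G_\beta(r-r')-\mathcal G_\beta(r+r')$. At second virial order, including the Bose factor of two,

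$$C/N=8\pi n\,(4\pi\beta)^{3/2}\,\langle|u(0,t)|^2\rangle .$$

At unitarity $u(0,t)=2\int_0^\infty\mathcal G_{it}(r)\,u(r,0)\,dr$, so

$$\langle|u(0,t)|^2\rangle=2\iint_{\mathbb R^2}{\rm sgn}(rr')\,\mathcal G_{it}(r)\,\mathcal G_{-it}(r')\,\mathcal G_\beta(r-r')\,dr\,dr' .$$

Replace $\pm it$ by $\sigma,\sigma'>0$. The product of kernels is then a bivariate Gaussian with total mass $[4\pi(\beta+\sigma+\sigma')]^{-1/2}$ and correlation coefficient

$$\mu=\sqrt{\frac{\sigma\sigma'}{(\beta+\sigma)(\beta+\sigma')}} .$$

The mean of ${\rm sgn}(rr')$ is $(2/\pi)\arcsin\mu$. Continuing back to $\pm it$ gives $\mu=t/\sqrt{\beta^2+t^2}$, and hence Eq. (10).
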